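\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\l{\lambda}\def\L{\Lambda}\def\z{\zeta}\def\k{\kappa}\def\a{\alpha}
\def\d{\delta}\def\s{\sigma}\def\ve{\varepsilon}\def\vp{\varphi}\def\vt{\vartheta}
\def\wt{\widetilde}\def\pa{\partial}\def\iy{\infty}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\gX{\mathfrak X}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Periodic Schr\"odinger operator with compactly supported perturbation on the half-cylinder}
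\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a Schr\"odinger operator on a half-cylinder $\R_+\times Y$ with a potential periodic along the axis and a real, bounded, compactly supported perturbation $V$. The cross-section $Y$ has any dimension and simple spectrum. We solve the uniqueness part of the inverse resonance problem by describing all perturbations with the same eigenvalues and resonances. On a half-strip these data determine every $V$ up to the reflection in the middle line. In any dimension, for generic $V$, they determine both $V$ and $Y$ up to an isometry.
\end{abstract}

\section{Introduction.}

Let $H=H^0+V$ act in $L^2(X)$, where $X=\R_+\times Y$. The unperturbed operator is
\begin{equation}
H^0=-\pa_x^2+q(x)+L,\qquad (x,y)\in X,
\end{equation}
with the Dirichlet condition at $x=0$. The potential $q$ is real, bounded and $1$-periodic, and $q=0$ is allowed. We add a constant to $q$ so that the spectrum of the Hill operator $-\pa_x^2+q$ on the line begins at $0$.

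The cross-section $Y$ is a connected smooth Riemannian manifold of dimension $d\ge1$. It is either closed, or a relatively compact Lipschitz domain in a larger manifold. The operator $L=-\Delta_Y$ is its Dirichlet Laplacian. Throughout the paper the eigenvalues of $L$ are assumed to be simple:
\begin{equation}\label{simple}
Le_j=\nu_je_j,\qquad 0\le\nu_1<\nu_2<\dots
\end{equation}
Here $(e_j)_1^\iy$ is a real orthonormal basis and $e_1>0$. Condition (\ref{simple}) holds for an interval, and for generic metrics and domains \cite{U}.

The perturbation belongs to the class
$$
\gX(Y)=\{V\in L^\iy(X;\R):\ V(x,\cdot)=0\ \text{for all large }x\}.
$$
In the basis $(e_j)$ the operator $H$ is an infinite system of Hill operators, called channels, coupled by the functions
\begin{equation}
V_{ij}(x)=\int_YV(x,y)e_i(y)e_j(y)\,dy.
\end{equation}

Let $\vt(x,\z),\vp(x,\z)$ solve $-f''+qf=\z f$ with $\vt=\vp'=1$, $\vt'=\vp=0$ at $x=0$, and put $\Delta(\z)=\frac12(\vt(1,\z)+\vp'(1,\z))$. For $\z\notin[0,\iy)$ the Titchmarsh--Weyl functions $m_\pm(\z)$ are defined by $\vt+m_\pm\vp\in L^2(\R_\pm)$. They are the two branches of the function
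$$
m=\frac{\frac12(\vp'(1,\cdot)-\vt(1,\cdot))+\sqrt{\Delta^2-1}}{\vp(1,\cdot)},
$$
which is meromorphic on the two-sheeted Riemann surface $\cR$ of $\sqrt{\Delta^2-1}$. On the first sheet $m=m_+$.

Let $\L$ be the Riemann surface on which all the functions $m_j=m(\l-\nu_j)$, $j\ge1$, are meromorphic (see Section \ref{s-unp}). We write $p$ for its points and $\l$ for the projection of $p$ to $\C$. The sheets of $\L$ are labelled by the finite sets $E\subset\N$. On the sheet $E$ we have $m_j=m_-(\l-\nu_j)$ for $j\in E$ and $m_j=m_+(\l-\nu_j)$ for $j\notin E$. The sheet $E=\emptyset$ is the physical one. Let $R(\l)=(H-\l)^{-1}$. For $f,g\in L^2(X)$ with bounded support, $\langle R(\l)f,g\rangle$ continues meromorphically from the physical sheet to $\L$.

\begin{definition}
A point $p\in\L$ is a state of $H$ if $\langle Rf,g\rangle$ has a pole at $p$ for some such $f,g$. Its multiplicity $n_V(p)$ is the Gohberg--Sigal multiplicity {\rm(\ref{mult})}. At all other points $n_V(p)=0$.
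\end{definition}

As in \cite{IK}, the states comprise the eigenvalues, the resonances and the virtual states. The inverse resonance problem asks whether $n_V$ determines $V$. For the planar waveguide the answer is as follows.

\begin{theorem}\label{T1}
Let $Y=(0,\pi)$ and $V,\wt V\in\gX(Y)$. The operators $H^0+V$ and $H^0+\wt V$ have the same states with the same multiplicities if and only if
$$
\wt V(x,y)=V(x,y)\ \text{a.e.}\qquad\text{or}\qquad \wt V(x,y)=V(x,\pi-y)\ \text{a.e.}
$$
\end{theorem}

No smoothness, smallness, sign, symmetry or genericity is assumed, and the supports need not be known.

We pass to arbitrary cross-sections, and allow the cross-section to vary too. Objects related to the second operator carry a tilde. The potential $q$ is the same for both operators.

\begin{theorem}\label{T2}
Let $Y,\wt Y$ have the same eigenvalues {\rm(\ref{simple})}, so that they have the same surface $\L$. Let $V\in\gX(Y)$ and $\wt V\in\gX(\wt Y)$. The following statements are equivalent.

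\noindent i) $n_V=n_{\wt V}$ on $\L$.

\noindent ii) There are signs $\ve_j=\pm1$ such that $\wt V_{ij}=\ve_i\ve_jV_{ij}$ a.e.\ for all $i,j$.

\noindent iii) There is a unitary operator $U_0:L^2(Y)\to L^2(\wt Y)$ such that $U_0L=\wt LU_0$ and $U_0V(x,\cdot)=\wt V(x,\cdot)U_0$ for almost all $x$.
\end{theorem}

\noindent{\bf Remark.} 1) By ii), a perturbation that does not depend on $y$, in particular $V=0$, is determined by its states in the whole class $\gX(Y)$.

\noindent 2) No $V\in\gX(Y)$ has a non-trivial weakly continuous deformation that preserves the states. Indeed, along such a deformation each $V_{ij}$ can take only two values.

\medskip
Under a mild condition on $V$ alone, the operator $U_0$ comes from an isometry.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2}, let $V$ be continuous, and suppose that for some non-empty open set $O\subset Y$
\begin{equation}\label{sep}
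V(\cdot,y)\not\equiv V(\cdot,y')\qquad\text{for all } y\in O,\ y'\in Y\setminus\{y\}.
\end{equation}
If $n_V=n_{\wt V}$, then there is an isometry $\Phi:\wt Y\to Y$ such that $\wt V(x,y)=V(x,\Phi(y))$ a.e.
\end{theorem}

\noindent{\bf Remark.} 1) Let $V\in C_0^1(X)$. Suppose that $|V|$ attains its maximum at a single point $(x_0,y_0)$ and that the vectors $\nabla_yV(x,y_0)$, $x>0$, span the tangent space. Then (\ref{sep}) holds for a small neighbourhood $O$ of $y_0$. Hence Theorem \ref{T3} applies to an open dense set of smooth perturbations supported in a given closed ball of $X$. The states of such a perturbation distinguish $Y$ from every non-isometric cross-section isospectral to it.

\noindent 2) We do not characterize the functions $n_V$. Multiple eigenvalues of $L$ and cylinders with two ends are not treated.

\medskip
The proof of Theorem \ref{T2} has three parts.
\begin{enumerate}
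\item The states determine all principal minors of the scattering matrix (Theorem \ref{TH}).
\item The minors determine this matrix up to constant signs (Lemma \ref{minors}).
\item These signs conjugate the perturbations themselves (Theorem \ref{TS}).
\end{enumerate}
The first part is the main one. For a single channel it follows from the Hadamard factorization. Our surface has infinitely many sheets and infinite genus, and it carries many functions without zeros. For $q=0$ examples are $e^{ick_j}$ and $k_i+k_j$, $i\ne j$, where $k_j=\sqrt{\l-\nu_j}$. We replace the factorization by a Liouville theorem. It is proved by exhausting $\L$ with finite coverings of the exteriors of parabolas.

\medskip
\noindent{\bf Historical remarks.} In one dimension the inverse resonance problem is well understood. For compactly supported potentials see \cite{Z1}, \cite{BKW}, \cite{K1}, and for the perturbed Hill operator see \cite{KS}. Iantchenko and Korotyaev \cite{IK} considered finitely supported perturbations of periodic Jacobi operators on the half-lattice. They recovered the perturbation from the states and the zeros of $S-1$, where $S$ is the scattering matrix. Kozhan \cite{Ko} showed that the states alone suffice, and characterized them. Vector-valued Jacobi operators with constant background are studied in \cite{K2}.

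The paper \cite{IK} names nanotubes as an intended application, and this was our starting point. An impurity in a tube that depends on the transverse variable couples the channels, and then the one-dimensional theory no longer applies.

Much less is known in higher dimensions; see the survey \cite{Z2}. In Euclidean space there are theorems that distinguish the zero potential \cite{SZ}, and semiclassical uniqueness theorems for radial potentials \cite{DH}. For complex potentials uniqueness fails \cite{C2}. The continuation of the resolvent on cylindrical ends goes back to \cite{G}. On $\R\times S^1$, Christiansen \cite{C3} showed that the high-energy resonances near the spectrum are governed by the transverse average of $V$, and proved a rigidity result for the zero potential. We know of no earlier theorem, in dimension greater than one, in which resonances determine an arbitrary bounded real potential.

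Several of our tools are known. The expression of the minors of a many-channel scattering matrix through one determinant on different sheets is due to Le Couteur \cite{LC} and Newton \cite{N}; for cylindrical ends see \cite{C1}. For finite matrices Lemma \ref{minors} is in \cite{ES}. Section \ref{s-sc} adapts Belishev's boundary control method \cite{B}, which was applied to scattering on cylindrical ends in \cite{IKL}.

\medskip
\noindent{\bf Plan of the paper.} In Section \ref{s-dir} we construct $\L$ and relate the states to the scattering determinants. In Section \ref{s-inv} we prove Theorems \ref{T1}--\ref{T3}. Section \ref{s-est} contains the two estimates on the unphysical sheets that are used there.

\section{Direct problem}\label{s-dir}

\subsection{The unperturbed operator.}\label{s-unp}

Let $\cE\subset[0,\iy)$ be the set of branch points of $\cR$. It contains $0$. The set $\cB=\bigcup_j(\nu_j+\cE)$ is discrete. For $\l\in\C\setminus\cB$ consider the sequences $(z_j)_1^\iy$, where $z_j\in\cR$ lies over $\l-\nu_j$ and is on the first sheet for all large $j$. They form an unbranched covering of $\C\setminus\cB$. For a finite set $E\subset\N$ let $\s_E$ move the points $z_j$, $j\in E$, to the other sheet. Then $\s_E\s_F=\s_{E\triangle F}$, and this group acts simply transitively on each fibre. We write $\s_j=\s_{\{j\}}$.

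A small loop around $b\in\cB$ acts as $\s_E$ with $E=\{j:b-\nu_j\in\cE\}$. We can therefore complete the covering by adding simple branch points. The result is $\L$, and each $\s_E$ extends to a holomorphic involution of $\L$. For $b=\nu_j$ the largest element of the above set $E$ is $j$. Hence these loops generate the whole group, and $\L$ is connected.

\begin{lemma}\label{weyl}
For non-real $\z$ we have $|m_\pm(\z)|\le C(1+|\z|^2)/|\Im\z|$. If moreover $|\Im\z|\ge2\|q\|_\iy$, then $|m_\pm(\z)|\le2|\z|^{1/2}$.
\end{lemma}
\noindent{\bf Proof.} The first bound holds since $\pm m_\pm$ are Herglotz functions. Let $k^2=\z$, $\Im k>0$, and $\psi=\vt+m_+\vp$. Then $\psi=e^{ikx}-rq\psi$, where $r$ is the resolvent of the Dirichlet operator $-\pa_x^2$ on $\R_+$ at $\z$. Since $\|rq\|\le\frac12$, we get $\|\psi\|\le2\|e^{ikx}\|$. Differentiation at $x=0$ gives
$$
|m_+-ik|=\Big|\int_0^\iy e^{ikx}q\psi\,dx\Big|\le\frac{\|q\|_\iy}{\Im k}\le\frac{2\|q\|_\iy|k|}{|\Im\z|}\le|k|.
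$$
For $m_-$ replace $q(x)$ by $q(-x)$. \qed

\medskip
Fix $a>0$ such that the perturbations under consideration vanish for $x>a$. Let $\chi$ be the indicator of $\{x<a\}$. We write $(f,g)=\int fg$ for the bilinear form, and $(f\otimes g)u=(g,u)f$. The resolvent $R^0$ of $H^0$ is the orthogonal sum over the channels of the operators with kernels
\begin{equation}\label{ker}
\vp(x_<,\l-\nu_j)\big[\vt(x_>,\l-\nu_j)+m_j\,\vp(x_>,\l-\nu_j)\big],
\end{equation}
where $x_<=\min(x,x')$ and $x_>=\max(x,x')$. This formula continues $K=\chi R^0\chi$ to $\L$ as an operator in $L^2((0,a)\times Y)$.

Near a given point of $\L$ all channels with large $j$ are on the first sheet, and their norms are $O(1/\nu_j)$. Hence $K$ is a compact, meromorphic family with polar parts of finite rank. Put
$$
\psi_j=\chi\,\vp(x,\l-\nu_j)e_j(y),\qquad d_j=m_j\circ\s_j-m_j\not\equiv0.
$$
Then (\ref{ker}) gives
\begin{equation}\label{jump}
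K(\s_Ep)=K(p)+\sum_{j\in E}d_j(p)\,\psi_j\otimes\psi_j.
\end{equation}

\subsection{The perturbed operator, scattering determinants.}

For non-real $\l$ on the physical sheet,
\begin{equation}\label{res}
\chi R\chi=K(I+VK)^{-1},\qquad (I+VK)^{-1}=I-V\chi R\chi .
\end{equation}
By the meromorphic Fredholm theorem both families continue to $\L$.

We recall some facts from \cite{GS} and \cite[Appendix C]{DZ}. Let $F$ be a meromorphic Fredholm family with polar parts of finite rank, invertible in a punctured neighbourhood of $p$. Then $\ind_pF=\frac1{2\pi i}\Tr\oint F^{-1}dF$ is an integer, and it is additive under products. If $F$ is holomorphic, then $\ind_pF\ge0$, with equality exactly when $F(p)$ is invertible. If $F-I$ has finite rank, then $\ind_pF$ is the order of $\det F$ at $p$.

Let $n_0(p)$ be the sum of the orders of the poles of the functions $m_j$ at $p$. It counts the states of $H^0$. We define
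\begin{equation}\label{mult}
n_V(p)=n_0(p)+\ind_p(I+VK).
\end{equation}
Increasing $a$ changes $I+VK$ to a block triangular operator with second diagonal block $I$, so $n_V$ does not depend on $a$.

\begin{lemma}
We have $n_V(p)\ge0$, and $n_V(p)>0$ if and only if $p$ is a state.
\end{lemma}
\noindent{\bf Proof.} Let $F$ be the set of those $j$ for which $m_j$ has a pole at $p$. For $z\in\C^F$ put $\Psi z=\sum_{j\in F}z_j\psi_j$, and let $D=\diag(1/m_j)_{j\in F}$. Near $p$ we have $K=K_1+\Psi D^{-1}\Psi^T$ with holomorphic $K_1$. The family
$$
\cP=\begin{pmatrix}I+VK_1&V\Psi\\-\Psi^T&D\end{pmatrix}
$$
is holomorphic, and the Schur complement of $D$ in it is $I+VK$. Hence
$$
n_V(p)=\ind_p\cP\ge0,\qquad \chi R\chi=(K_1,\Psi)\,\cP^{-1}\begin{pmatrix}I\\0\end{pmatrix}.
$$
If $\cP(p)$ is invertible, there is no pole. Otherwise, the leading Laurent coefficient of $\cP^{-1}$ takes values in $\ker\cP(p)$ and vanishes on the range of $\cP(p)$. Since $\Psi$ is injective, the map $(K_1,\Psi)$ is injective on $\ker\cP(p)$. Since $\Psi^T$ is onto, the range of $\cP(p)$ and the vectors $(f,0)$ span the whole space. Thus the pole is present in $\chi R\chi$. \qed

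\medskip
Introduce the scattering amplitudes and the scattering determinants
\begin{equation}\label{defA}
A_{il}=(\psi_i,(I+VK)^{-1}V\psi_l),\qquad s_E=\det(\d_{il}+A_{il}d_l)_{i,l\in E},
\end{equation}
with $s_\emptyset=1$ and $s_j=s_{\{j\}}$. They are meromorphic on $\L$. The operator $(I+VK)^{-1}V=V(I+KV)^{-1}$ equals its transpose, so $A_{il}=A_{li}$.

\begin{lemma}\label{LCN}
For finite sets $E,F\subset\N$ we have
\begin{equation}\label{coc}
s_{E\triangle F}(p)=s_E(p)\,s_F(\s_Ep).
\end{equation}
The order of $s_E$ at $p$ equals $(n_V-n_0)(\s_Ep)-(n_V-n_0)(p)$.
\end{lemma}
\noindent{\bf Proof.} By (\ref{jump}), $s_E(p)=\det\big[(I+VK(p))^{-1}(I+VK(\s_Ep))\big]$. Both statements follow, since the determinant is multiplicative and the index is additive. \qed

\section{Inverse problem}\label{s-inv}

\subsection{Preliminaries}

We need two lemmas from function theory. The second is a special case of a theorem of Domar \cite{D}.

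\begin{lemma}\label{ratio}
Let $f,\wt f$ be holomorphic in the unit disc and have the same zeros, counted with multiplicity. Suppose that $|f|,|\wt f|\le e^B$, where $B\ge1$, and that $|f(z_*)|,|\wt f(z_*)|\ge\frac12$. Then
$$
\big|\log|f(z)/\wt f(z)|\big|\le\frac{CB}{(1-|z|)(1-|z_*|)}
$$
with an absolute constant $C$.
\end{lemma}
\noindent{\bf Proof.} Let $z_*=0$. The mean of $\log|f|$ over a circle $|z|=r$ is at least $-\log2$. Hence the mean of $|\log|f||$ is at most $3B$, and likewise for $\wt f$. The Poisson formula for the harmonic function $\log|f/\wt f|$ gives the bound $12B/(1-|z|)$. In the general case apply an automorphism of the disc. \qed

\begin{lemma}\label{domar}
Let $w\ge0$ be continuous and subharmonic on the disc $|\l-\l_0|\le\frac12$. If $w(\l)\le B\min(1,|\Im\l|)^{-n}$ there, then $w(\l_0)\le C_nB$.
\end{lemma}
\noindent{\bf Proof.} Let $\rho(\l)$ be the distance to the boundary of the disc. Suppose that $S=\max\rho^nw>0$ is attained at $\l_1$, and put $\rho_1=\rho(\l_1)$. On the circle $|\l-\l_1|=\rho_1/2$ we have $w\le2^nS\rho_1^{-n}$. Let $0<\eta<1$. The part of this circle where $|\Im\l|<\e\rho_1$ has relative length at most $C\sqrt\eta$. On the rest of it $w\le B(\eta\rho_1)^{-n}$. The mean value inequality gives $S\le2^nC\sqrt\eta\,S+B\eta^{-n}$. Choose $\eta$ with $2^nC\sqrt\eta\le\frac12$. \qed

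\begin{lemma}\label{minors}
Let $(A_{il})_{i,l\ge1}$ and $(\wt A_{il})_{i,l\ge1}$ be symmetric matrices over a field of characteristic zero with the same finite principal minors. Then $\wt A_{il}=\ve_i\ve_lA_{il}$ for some signs $\ve_i$.
\end{lemma}
\noindent{\bf Proof.} The minors of orders one and two give $\wt A_{ii}=A_{ii}$ and $\wt A_{il}=\eta_{il}A_{il}$ with $\eta_{il}=\pm1$. Join $i\ne l$ by an edge if $A_{il}\ne0$. Consider a cycle without chords and expand the minor on its vertices. The permutations made of fixed points and transpositions contribute equally for $A$ and $\wt A$. The only other non-zero terms come from the two orientations of the cycle, and these two terms are equal. Hence the product of the $\eta_{il}$ along the cycle is $1$.

A chord splits a cycle into two shorter cycles, so by induction this holds for all cycles. Fix one vertex in each component, and let $\ve_i$ be the product of the $\eta$'s along a path from that vertex to $i$. \qed

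\medskip
We also use Tataru's unique continuation theorem \cite{T} in its global form (see \cite{LL}, and \cite{KKL} for the passage from the local form). {\it Let $Z$ be a connected smooth Riemannian manifold, let $Q\in L^\iy(Z)$, and let $G\subset Z$ be open. If $u\in H^1_{\rm loc}$ solves $(\pa_t^2-\Delta+Q)u=0$ in $(-\tau,\tau)\times Z$ and vanishes on $(-\tau,\tau)\times G$, then $u=0$ on the set $|t|+\dist(z,G)<\tau$.}

\begin{lemma}\label{waves}
Let $Q$ be real, and let $P$ be the Dirichlet realization of $-\Delta+Q$ in $L^2(Z)$. The closed span of the vectors $\cos(t\sqrt P)f$ with $|t|<\tau$, $f\in L^2(G)$ is $L^2(G_\tau)$, where $G_\tau=\{z:\dist(z,G)<\tau\}$.
\end{lemma}
\noindent{\bf Proof.} The span lies in $L^2(G_\tau)$ by finite speed of propagation. Let $g$ be orthogonal to it. Then $u=\cos(t\sqrt P)g$ vanishes on $(-\tau,\tau)\times G$. Convolve $u$ in $t$ with a mollifier supported in $(-\eta,\eta)$. The result is an $H^1_{\rm loc}$ solution, so by Tataru's theorem it vanishes on $G_{\tau-\eta}$ at $t=0$. Letting $\eta\to0$ we get $g=0$ on $G_\tau$. \qed

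\subsection{Inverse scattering problem.}\label{s-sc}

From now on $H,\wt H$ are as in Theorem \ref{T2}.

\begin{theorem}\label{TS}
Suppose that $\wt A_{il}=\ve_i\ve_lA_{il}$ for all $i,l$, with constant signs $\ve_i$. Define $U_0$ by $U_0e_j=\ve_j\wt e_j$. Then $U_0V(x,\cdot)=\wt V(x,\cdot)U_0$ for almost all $x$.
\end{theorem}
\noindent{\bf Proof.} We let $U_0$ act on $L^2(X)$ in the variable $y$. Put $\cH_c=L^2((c,\iy)\times Y)$.

{\it Step 1.} Let $f=f_0(x)e_l$ and $g=g_0(x)e_i$ belong to $\cH_a$, and let $\l$ be non-real and on the physical sheet. By (\ref{ker}) we have $\chi R^0f=c_l(f_0)\psi_l$, where
$$
c_l(f_0)=\int_a^\iy(\vt+m_+\vp)(x,\l-\nu_l)f_0(x)\,dx.
$$
The resolvent identity gives
$$
(g,Rf)=(g,R^0f)-A_{il}\,c_i(g_0)c_l(f_0).
$$
Hence $\langle\wt RU_0f,U_0g\rangle=\langle Rf,g\rangle$ for all $f,g\in\cH_a$. By the spectral theorem the same holds with $F(\wt H),F(H)$ in place of the resolvents, for any bounded Borel function $F$. Therefore the formula
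$$
UF(H)f=F(\wt H)U_0f,\qquad f\in\cH_a,
$$
defines a linear isometry on the span of such vectors.

Apply Lemma \ref{waves} to both operators, with $G=\{x>a\}$ and $\tau=a-c$, $0\le c<a$. The case $c=0$ shows that $U$ extends to a unitary operator $L^2(X)\to L^2(\wt X)$ with $UH=\wt HU$. The other cases give $U\cH_c=\wt\cH_c$. This also holds for $c\ge a$, since $U=U_0$ on $\cH_a$. Thus $U$ intertwines the multiplications by all bounded functions of $x$.

{\it Step 2.} Put $W=U_0^{-1}U$ and $H'=U_0^{-1}\wt HU_0=H^0+U_0^{-1}\wt VU_0$. Then $WH=H'W$, the operator $W$ commutes with functions of $x$, and $W=I$ on $\cH_a$. For $\theta\in C_0^\iy(\R_+)$ we have
$$
[H,\theta]=[H',\theta]=-2\theta'\pa_x-\theta''
$$
on the common domain of $H$ and $H'$. Since $W[H,\theta]=[H',\theta]W$ for every $\theta$, we get $W\pa_xu=\pa_xWu$ for $u$ in this domain.

Take $u=\theta(x)e_j$, where $\theta=1$ on an interval $J$ that contains $a$ in its interior. Then $\pa_xWu=0$ on $J$, and $Wu=u$ for $x>a$. Hence $Wu=e_j$ on $J$. Multiplying by functions of $x$, we see that $W$ fixes $f_0(x)e_j$ for every bounded $f_0$ supported in $J$. These vectors, for all $J$ and $j$, span a dense set. So $W=I$ and $H'=H$. \qed

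\subsection{Inverse resonance problem.}

\begin{theorem}\label{TH}
If $n_V=n_{\wt V}$, then $s_E=\wt s_E$ on $\L$ for every finite set $E\subset\N$.
\end{theorem}

We introduce the notation for the proof. Let $M=\max(1,\|V\|_\iy,\|\wt V\|_\iy)$ and $\a=2+\sqrt{2M}$. Put $N(\mu)=\{l:\nu_l\le\mu\}$. By Weyl's law, $\#N(\mu)\le C\mu^{d/2}$ for $\mu\ge1$. For $\l\notin[\mu,\iy)$ write
$$
\l=\mu+\k^2,\qquad\Im\k>0.
$$
Let $\L_\mu(\l)$ be the set of points of $\L$ over $\l$ at which all channels $l\notin N(\mu)$ are on the first sheet. These sets form a finite covering of $\C\setminus[\mu,\iy)$, branched only over points of $[0,\mu)$. We have $\L_\mu(\l)\subset\L_{\mu'}(\l)$ for $\mu<\mu'$.

By Lemma \ref{LCN}, the equality $n_V=n_{\wt V}$ implies that the functions $g_E=s_E/\wt s_E$ are holomorphic on $\L$ and have no zeros. Fix $j$ and put
\begin{equation}\label{defw}
w_\mu(\l)=\max_{p\in\L_\mu(\l)}\big|\log|g_j(p)|\big|,\qquad \l\notin[\mu,\iy).
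\end{equation}
This function is continuous. It is subharmonic away from the branch points, and hence everywhere in its domain.

In Section \ref{s-est} we prove the following two estimates. There are constants $t_0,\mu_0,C$ such that for all $\mu\ge\mu_0$
\begin{equation}\label{E1}
|g_j(p)-1|\le\frac{C}{\sqrt{\mu+t^2}}\le\frac12\qquad\text{if } \k=t+i\a,\ |t|\ge t_0,\ p\in\L_\mu(\l),
\end{equation}
\begin{equation}\label{E2}
w_\mu(\l)\le(|\l|+\mu)^C\qquad\text{if }\dist(\l,[\mu,\iy))\ge1.
\end{equation}
Thus $g_j$ is close to $1$ over the whole parabola $\Im\k=\a$, except over an arc of fixed size at its vertex. Over this arc only the crude bound (\ref{E2}) is available.

\medskip
\noindent{\bf Proof of Theorem \ref{TH}.} {\it Step 1. For each $\mu\ge\mu_0$ the function $w_\mu$ is bounded in the half-plane $\Im\k\ge\a$.}

Put $\rho=\sqrt\mu+\a+1$ and
$$
\Omega=\{\Im\k\ge\a,\ |\k|\ge\rho\},\qquad \Omega'=\{\Im\k>\a-1,\ |\k|>\rho-1\}.
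$$
The domain $\Omega'$ is simply connected and contains no branch points. So the covering splits over it into finitely many branches $p(\k)$. On each of them choose a holomorphic logarithm $f(\k)=\log g_j(p(\k))$.

In $\Omega'$ we have $\dist(\l,[\mu,\iy))\ge(\Im\k)^2\ge1$. By (\ref{E2}), $\Re f$ grows at most polynomially there. The gradient estimate on unit discs shows that $f'$, and hence $f$, grows at most polynomially in $\Omega$. By (\ref{E1}), $g_j\to1$ along the two horizontal rays of $\pa\Omega$, so $f$ is bounded on $\pa\Omega$. Apply the maximum principle to $f(\k)\exp(-\eta\sqrt{\k/i})$ and let $\eta\downarrow0$. We find that $f$ is bounded in $\Omega$. The rest of the half-plane is a bounded set, on whose closure $w_\mu$ is continuous.

{\it Step 2. The exceptional arc.} Put
$$
B_\mu=\max_{|t|\le t_0}w_\mu\big(\mu+(t+i\a)^2\big).
$$
By (\ref{E1}), $w_\mu\le C_1\mu^{-1/2}$ on the rest of the line $\Im\k=\a$. In the half-plane $\Im\k>\a$, the harmonic measure of the segment $[-t_0,t_0]+i\a$ is at most $\min(1,t_0/(\Im\k-\a))$. Since $w_\mu$ is bounded and subharmonic, we obtain
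\begin{equation}\label{two}
w_\mu(\mu+\k^2)\le C_1\mu^{-1/2}+B_\mu\min\Big(1,\frac{t_0}{\Im\k-\a}\Big),\qquad\Im\k>\a.
\end{equation}

Let $b=t_0^2+(\a+2t_0)^2$. Take $\l=\mu+(t+i\a)^2$ with $|t|\le t_0$, and write $\l=\mu+b+\k'^2$, $\Im\k'>0$. Then
$$
(\Im\k')^2\ge-\Re\k'^2\ge b-t_0^2,
$$
so $\Im\k'\ge\a+2t_0$. Also $w_\mu(\l)\le w_{\mu+b}(\l)$. Hence (\ref{two}), with $\mu+b$ in place of $\mu$, gives
$$
B_\mu\le C_1\mu^{-1/2}+\tfrac12B_{\mu+b}.
$$
After $n$ iterations we get $B_\mu\le2C_1\mu^{-1/2}+2^{-n}B_{\mu+nb}$. By (\ref{E2}), $B_{\mu+nb}$ grows at most polynomially in $n$. Therefore $B_\mu\le2C_1\mu^{-1/2}$.

{\it Step 3.} Fix $p\in\L$. For all large $\mu$ we have $p\in\L_\mu(\l)$ and $\Im\k>\a$. Then (\ref{two}) gives $|\log|g_j(p)||\le3C_1\mu^{-1/2}$. Letting $\mu\to\iy$ we obtain $|g_j|\equiv1$. Since $\L$ is connected, $g_j$ is constant, and by (\ref{E1}) the constant is $1$. This holds for every $j$, so (\ref{coc}) gives $g_E\equiv1$ for every $E$. \qed

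\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} Assume i). By (\ref{defA}),
$$
s_E=\sum_{F\subset E}\det(A_{il})_{i,l\in F}\prod_{l\in F}d_l,
$$
and the functions $d_l\not\equiv0$ are the same for both operators. Theorem \ref{TH} and induction on $\#E$ show that $A$ and $\wt A$ have the same principal minors. Apply Lemma \ref{minors} over the field of meromorphic functions on $\L$. We get $\wt A_{il}=\ve_i\ve_lA_{il}$ with constant signs. Now Theorem \ref{TS} gives ii).

If ii) holds, then iii) holds with $U_0e_j=\ve_j\wt e_j$. If iii) holds, then $U_0e_j$ is a multiple of $\wt e_j$ for each $j$. Hence $I+\wt V\wt K=U_0(I+VK)U_0^{-1}$ on $\L$, and i) follows from (\ref{mult}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} Here $e_j=\sqrt{2/\pi}\,\sin jy$, and
$$
V_{ij}=v_{|i-j|}-v_{i+j},\qquad v_n(x)=\frac1\pi\int_0^\pi V(x,y)\cos ny\,dy.
$$
By Parseval's identity, $v_n\to0$ in $L^2(\R_+)$. The reflection $y\mapsto\pi-y$ multiplies $v_n$ by $(-1)^n$. It preserves the states by Theorem \ref{T2}.

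Conversely, let $n_V=n_{\wt V}$, so that $\wt V_{ij}=\pm V_{ij}$ and $\wt V_{jj}=V_{jj}$. The diagonal entries give $\wt v_0-\wt v_{2j}=v_0-v_{2j}$. Letting $j\to\iy$ we get $\wt v_0=v_0$. Hence $\wt v_n=v_n$ for all even $n$.

For odd $k<n$ take $i=(n+k)/2$ and $j=(n-k)/2$. Then
\begin{equation}\label{odd}
\wt v_k-\wt v_n=\pm(v_k-v_n).
\end{equation}
Letting $n\to\iy$ along a subsequence with constant sign, we get $\wt v_k=\eta_kv_k$, where $\eta_k=\pm1$. If $\eta_k=-\eta_n$, then (\ref{odd}) reads $v_k+v_n=\pm(v_k-v_n)$, so $v_k=0$ or $v_n=0$. Hence all non-zero $v_k$ with odd $k$ are multiplied by the same sign. The sign $+$ gives $\wt V=V$, and the sign $-$ gives the reflected potential. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} Let $U_0e_j=\ve_j\wt e_j$ be given by Theorem \ref{T2}. We may assume that $\ve_1=1$. Put
$$
\cA=\{f\in L^\iy(Y):\ U_0fU_0^{-1}\in L^\iy(\wt Y)\},
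$$
where functions are identified with multiplication operators. This is a von Neumann algebra, and it contains $V(x,\cdot)$ for almost all $x$.

{\it Step 1. We show that $\cA=L^\iy(Y)$.} We use the following observation. Let $F=(f_1,f_2,\dots)$ be a sequence of continuous functions from $\cA$. Let $G$ be an open set such that $F(y)\ne F(y')$ whenever $y\in G$ and $y'\ne y$. Then every compact set $S\subset G$ equals $F^{-1}(F(S))$, so its indicator lies in $\cA$. Hence $L^\iy(G)\subset\cA$.

Let $O_1$ be the largest open set with $L^\iy(O_1)\subset\cA$. By (\ref{sep}) and the observation, it is not empty. If $G\subset O_1$ is open, then $U_0L^2(G)=L^2(\wt G)$ for some measurable set $\wt G$. The space $U_0C_0^\iy(G)$ is dense in $L^2(\wt G)$. It consists of smooth functions, since it lies in the domain of every power of $\wt L$. Hence we may take $\wt G$ to be the open set where some of these functions do not vanish.

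Lemma \ref{waves}, applied to $L$ and $\wt L$, now gives $U_0L^2(G_\tau)=L^2(\wt G_\tau)$ for all $\tau$. Thus $\dist(\cdot,G)\in\cA$. Shrinking $G$ to a point, we get $\dist(\cdot,z)\in\cA$ for all $z\in O_1$.

Let $y_1\in Y$ lie in the closure of $O_1$, and let $G$ be a sufficiently small geodesic ball centred at $y_1$. Suppose that $y\in G$ and $y'\in Y$ have equal distances to each point of a countable dense subset of $O_1\cap G$. Then $y'$ is also close to $y_1$, and the distances agree for all $z\in O_1\cap G$. Differentiating their squares in $z$ gives $\exp_z^{-1}y=\exp_z^{-1}y'$, so $y=y'$. By the observation, $G\subset O_1$. Thus $O_1$ is open and closed in $Y$, and $O_1=Y$.

{\it Step 2.} The algebra $U_0L^\iy(Y)U_0^{-1}$ is maximal abelian and lies in $L^\iy(\wt Y)$, so the two algebras coincide. We have $U_0(fe_1)=(U_0fU_0^{-1})\wt e_1$ with $e_1,\wt e_1>0$. Hence $U_0$ and $U_0^{-1}$ preserve positivity. Moreover, $U_0e^{-tL}=e^{-t\wt L}U_0$.

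We apply the theorem of Arendt, Biegert and ter Elst \cite{ABE}: {\it an order isomorphism between the $L^2$ spaces of two connected Riemannian manifolds, both regular in capacity, that intertwines their Dirichlet heat semigroups has the form $f\mapsto c\,f\circ\Phi$, where $c>0$ and $\Phi$ is an isometry.} Closed manifolds and Lipschitz domains are regular in capacity. Thus $\wt V(x,\cdot)=U_0V(x,\cdot)U_0^{-1}=V(x,\Phi(\cdot))$. \qed

\section{Estimates on the unphysical sheets.}\label{s-est}

In this section we prove (\ref{E1}) and (\ref{E2}). The constants do not depend on $\mu$, on the sheet, or on the set $E$.

\begin{lemma}\label{par}
There are $t_0$ and $C$ such that, if $\mu\ge1$, $\l=\mu+(t+i\a)^2$, $|t|\ge t_0$ and $p\in\L_\mu(\l)$, then
$$
|A_{il}(p)d_l(p)|\le\frac{C}{\sqrt{t^2+\mu-\nu_i}},\qquad i,l\in N(\mu).
$$
The same holds for $\wt A$.
\end{lemma}
\noindent{\bf Proof.} Let $k_l^2=\l-\nu_l=(t+i\a)^2+\mu-\nu_l$ with $\Im k_l>0$. The quantity $(\Im\sqrt\z)^2=\frac12(|\z|-\Re\z)$ does not increase when $\Re\z$ increases and $\Im\z$ is fixed. Hence $\Im k_l\ge\a$ for $l\notin N(\mu)$, and $\Im k_l\le\a$ for $l\in N(\mu)$.

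If $l\notin N(\mu)$, the $l$-th block of $K(p)$ is the cut-off resolvent of a non-negative operator. Its norm is at most $\dist(k_l^2,\R_+)^{-1}\le\a^{-2}\le1/(2M)$.

Let $l\in N(\mu)$, and take $t_0\ge2\a+\|q\|_\iy$. Then
$$
|k_l|^2\ge t^2-\a^2+\mu-\nu_l\ge\tfrac12(t^2+\mu-\nu_l),\qquad|\Im k_l^2|=2\a|t|\ge2\|q\|_\iy.
$$
By Lemma \ref{weyl}, $|m_l(p)|\le2|k_l|$ on either sheet, so $|d_l|\le4|k_l|$. Since $\Im k_l\le\a$, the Volterra equations for the fundamental solutions give $|\vt(x,k_l^2)|\le C$ and $|\vp(x,k_l^2)|\le C/|k_l|$ on $[0,a]$. Hence the kernel (\ref{ker}) is bounded by $C/|k_l|$, and $\|\psi_l\|\le C/|k_l|$.

We increase $t_0$ so that these blocks also have norm at most $1/(2M)$. The operator $K(p)$ is the orthogonal sum of its blocks, so $\|VK(p)\|\le\frac12$. Therefore
$$
|A_{il}d_l|\le2M\|\psi_i\|\,\|\psi_l\|\,|d_l|\le C/|k_i|.\eqno\qed
$$

Since $s_j=1+A_{jj}d_j$, Lemma \ref{par} gives (\ref{E1}) once $\mu_0$ is large enough. We take $\mu_0\ge2+2\nu_j$.

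\begin{lemma}\label{poly}
Let $n_V=n_{\wt V}$. Then {\rm(\ref{E2})} holds for $\mu\ge\mu_0$.
\end{lemma}
\noindent{\bf Proof.} For non-real $\l$ put $\rho=|\l|+\mu\ge2$ and $\d=\min(1,|\Im\l|)$. Let $E\subset N(\mu)$. We regard $s_E,\wt s_E,g_E$ as functions of non-real $\l$ on the physical sheet, where they are holomorphic.

{\it Step 1. An upper bound.} By (\ref{res}) we have $\|(I+VK)^{-1}\|\le1+M/\d$. For $l\in N(\mu)$ we have $|\l-\nu_l|\le\rho$. Hence $\|\psi_l\|\le Ce^{a\sqrt\rho}$, and $|d_l|\le C\rho^2/\d$ by Lemma \ref{weyl}. The determinant (\ref{defA}) has size at most $C\mu^{d/2}$, so
\begin{equation}\label{up}
\log|s_E(\l)|,\ \log|\wt s_E(\l)|\le(\rho/\d)^C.
\end{equation}

{\it Step 2. A lower bound at one point.} Let $\l_*=\mu+(t_*+i\a)^2$, where $t_*=t_0+C_2\mu^d$. By Lemma \ref{par},
$$
\sum_{i,l\in E}|A_{il}d_l|\le C\mu^d/t_*\le\tfrac14
$$
at $\l_*$, if $C_2$ is large. Hence $|s_E(\l_*)-1|\le e^{1/4}-1<\frac12$, and likewise for $\wt s_E$. Note that $\Im\l_*\ge1$ and $|\l_*|\le\mu^C$.

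{\it Step 3. The quotient.} Let $\Im\l>0$, and put $r=2\max(|\l|,|\l_*|)^2/\d$. The disc with centre $ir$ and radius $r-\d/2$ lies in the half-plane $\Im\z>\d/2$. Both $\l$ and $\l_*$ lie in the concentric disc of radius $r-3\d/4$. The functions $s_E$ and $\wt s_E$ have the same zeros. Since $r\le(\rho/\d)^C$, Lemma \ref{ratio} and (\ref{up}) give
\begin{equation}\label{gE}
\big|\log|g_E(\l)|\big|\le(\rho/\d)^C
\end{equation}
with a new constant $C$. For $\Im\l<0$ replace $t_*$ by $-t_*$.

{\it Step 4.} For non-real $\l$, each point of $\L_\mu(\l)$ has the form $\s_Ep$, where $p$ is on the physical sheet and $E\subset N(\mu)$. By (\ref{coc}),
$$
g_j(\s_Ep)=g_{E\triangle\{j\}}(p)/g_E(p),
$$
and $j\in N(\mu)$. Thus (\ref{gE}) gives $w_\mu(\l)\le2(\rho/\d)^C$. If $\dist(\l_0,[\mu,\iy))\ge1$, then $w_\mu$ is continuous and subharmonic on the disc $|\l-\l_0|\le\frac12$. Lemma \ref{domar} removes the power of $\d$, and (\ref{E2}) follows. \qed

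\end{document}
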